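\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title{On Scale-Invariant Euler Flows: Generic Relaxation to a Single Sector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the final state that is generically selected by scale-invariant solutions of the 2D Euler equations. For every $m\ge3$, an open and dense set of $m$-fold symmetric regulated profiles relaxes to a rigidly rotating state with a single sector in each period. A rotating state with $K$ sectors per period is a hyperbolic saddle with exactly $K-1$ unstable directions. As a consequence, for a symmetric vortex patch with any number of corners at the origin, the corner angles converge exponentially fast, and for almost every choice of initial angles all corners but one in each period close up. This proves and sharpens a statement that Elgindi and Jeong had expected. We also find the generic final states in every acute sector with rigid walls. The proofs rest on a weighted fractional Hilbert transform of the vorticity which increases along every trajectory, and on a Lyapunov function for piecewise constant profiles. Neither requires a positive Green's function, so three-fold symmetry is included.
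\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The notion of scale-invariant solutions}

We consider the 2D Euler equations
\begin{equation}\label{eq:Euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\Delta^{-1}\omega .
\end{equation}
A solution is \emph{scale-invariant} if, in polar coordinates, $\omega=g(t,\theta)$ and the stream function is $r^2G(t,\theta)$. Then \eqref{eq:Euler} becomes
\begin{equation}\label{eq:main}
\partial_tg+2G\,\partial_\theta g=0,\qquad G''+4G=g .
\end{equation}
The operator $\partial_\theta^2+4$ annihilates the second Fourier modes, and some symmetry is needed to remove them. We therefore pose \eqref{eq:main} on
\[
\T=\R/\ell\mathbb{Z},\qquad 0<\ell<\pi .
\]
The choice $\ell=2\pi/m$ gives the $m$-fold symmetric flows in the plane, $m\ge3$, which were introduced by Elgindi and Jeong \cite{EJ1}. Odd solutions with $\ell=2\vartheta$ are the flows in a sector of opening $\vartheta<\pi/2$ with rigid walls.

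These solutions have infinite energy, but they govern the behavior of finite-energy flows at a center of symmetry. In particular, the corners of a symmetric vortex patch move according to \eqref{eq:main}, whatever the patch does elsewhere \cite{SVP1}.

\subsection{The selection problem}

Equation \eqref{eq:main} has many rigidly rotating solutions. For each $K\ge1$ there are piecewise constant ones with $2K$ jumps per period, alternately upward and downward. We call these \emph{$K$-sector states}. Elgindi, Murray and Said \cite{EMS} proved that, when $m\ge4$, a solution with regulated data either homogenizes or approaches a piecewise constant solution with finitely many jumps. This leaves the following question:
\[
\text{Which final states are reached from typical initial data?}
\]
For patches, Elgindi and Jeong \cite[Section 4]{SVP2} analyzed the case of two corners per period with $m=4$, and found that one corner generically closes up. They expected convergence to a rotating state for any finite number of corners. For $m=3$ the monotonicity on which \cite{EMS} is based fails, and the dynamics was left there as a problem for further study.

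\subsection{Main results and ideas of the proof}

Let $\Reg(\T)$ be the space of \emph{regulated} functions, that is, functions with one-sided limits at every point. We use the Skorokhod distance
\[
\operatorname{dist}(g,\tilde g)=\inf_\varphi\big(\|\varphi-\mathrm{id}\|_{L^\infty}+\|g-\tilde g\circ\varphi\|_{L^\infty}\big),
\]
where $\varphi$ ranges over the orientation-preserving homeomorphisms. In this topology one may perturb both the values of a profile and the positions of its jumps. We write $\bar g$ for the mean of $g$, which is conserved, and $\chi(t,\cdot)$ for the flow of $2G$.

\begin{mainthm}\label{thm:A}
Let $0<\ell<\pi$. There is an open and dense set $\cO\subset\Reg(\T)$ with the following property. Each $g_0\in\cO$ has a jump point $p$ at which $v^-=g_0(p-)>\bar g>v^+=g_0(p+)$, and
\[
g\big(t,\chi(t,p)+\cdot\,\big)\longrightarrow v^-\mathbf 1_{(-\lambda,0)}+v^+\mathbf 1_{(0,\ell-\lambda)}\quad\text{in }L^1(\T),\qquad \lambda=\ell\,\frac{\bar g-v^+}{v^--v^+},
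\]
as $t\to\infty$.
\end{mainthm}

Thus a generic solution keeps only its mean and two of its initial values. For piecewise constant data we also obtain a rate and the size of the exceptional set.

\begin{mainthm}\label{thm:B}
Let $0<\ell<\pi$ and $N\ge2$. Fix values $v_1,\dots,v_N$, with cyclically adjacent values distinct. Let $g_0$ take these values on consecutive intervals of lengths $L=(L_1,\dots,L_N)$, and assume that $\bar g\notin\{v_1,\dots,v_N\}$.
\begin{itemize}
\item[(i)] There are a $K$-sector state $g_\infty$ with $2K\le N$, a speed $\Omega$, and constants $C,c>0$ such that
\[
\|g(t,\cdot+\Omega t)-g_\infty\|_{L^1}\le Ce^{-ct},\qquad t\ge0 .
\]
\item[(ii)] Among the $L$ with a given mean $\bar g$, those that lead to a given $K$ lie in a countable union of submanifolds of codimension $K-1$.
\item[(iii)] We have $K=1$ for an open set of $L$ of full measure in the simplex $\{L_j>0,\ \sum L_j=\ell\}$.
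\end{itemize}
\end{mainthm}

The hypothesis on $\bar g$ always holds for a vortex patch. We deduce in Corollary \ref{cor:patch} that the corner angles of every symmetric patch converge exponentially fast, and that almost always exactly one corner per period survives.

In a sector with walls there is one additional generic final state.

\begin{mainthm}\label{thm:C}
Let $0<\vartheta<\pi/2$, and consider \eqref{eq:main} on $(0,\vartheta)$ with $G(0)=G(\vartheta)=0$. For an open and dense set of $g_0\in\Reg([0,\vartheta])$, the solution converges in $L^1$ to a steady state of one of two types:
\begin{itemize}
\item a constant, equal either to $g_0(0+)<0$ or to $g_0(\vartheta-)>0$;
\item a state with a single jump, from $g_0(p-)>0$ to $g_0(p+)<0$, for some $p\in(0,\vartheta)$.
\end{itemize}
\end{mainthm}

Let us describe the proofs. There are two main steps.

The first is to show that a particle which has started to be compressed is never expanded again, in a suitable sense. For $m\ge4$, \cite{EMS} obtain this from a Riccati equation for $G'$, whose forcing has a sign because the Green's function of $\partial_\theta^2+4$ is nonnegative. That positivity is lost as soon as $\ell>\pi/2$. We replace $G'$ by a fractional Hilbert transform $Q_\beta[g]$ of small order $\beta$. Theorem \ref{thm:monotone} shows that
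\[
(\partial_a\chi)^{-\beta}\,Q_\beta[g]\circ\chi
\]
increases along every trajectory, for every $\ell<\pi$. For generic data, it follows that finitely many particles expand and their neighborhoods fill the circle. The case $\beta=0$ says that the Hilbert transform of a smooth profile increases along trajectories. It gives a short quantitative proof that H\"older profiles homogenize (Corollary \ref{cor:holder}).

The second step concerns the finite-dimensional dynamics that remains. For a profile with an even number of jumps $d_j$ and interval lengths $\lambda_j$, we show that
\[
\cS=\sum_j d_j\log(\cot\lambda_{j-1}+\cot\lambda_j)
\]
is a strict Lyapunov function. Its derivative is, up to sign, the mixed-area form of a polygon on a cone. At a $K$-sector state the Hessian of $\cS$ has signature $(K-1,K-1)$, and this is what selects $K=1$.

We do not describe every regulated datum. Profiles that are not H\"older continuous and come arbitrarily close to their own mean are not covered; they form a nowhere dense set. Our statements about patches concern only the corners.

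\subsection{Historical background}

Equation \eqref{eq:main} and its well-posedness are due to Elgindi and Jeong \cite{EJ1}. They proved the reduction of corner dynamics to it in \cite{SVP1}, and constructed rotating and cusping examples in \cite{SVP2}. The interest of \eqref{eq:main} as a large-data model for relaxation in ideal fluids is discussed in the surveys \cite{DE,E}.

The closest earlier work is \cite{EMS}, which also classifies the steady states for $m\ge4$. The notion of an expanding set, and the plan of proving that it is finite, are taken from there; our definition of that set is different. For $m=3$, Cao, Fan and Qin \cite{CFQ} recently proved gradient growth, relaxation to jump profiles, and compactness of the limiting orbits under a structural assumption on $\partial_\theta g_0$. Suleiman \cite{Su} constructed dense orbits among bounded profiles, so some regularity assumption is needed for relaxation. To our knowledge, the generic number of sectors was not known for any $m$, apart from the two-corner computation in \cite{SVP2}.

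Two of our devices have antecedents. Castro, C\'ordoba and Gancedo \cite{CCG} used the fact that the Burgers nonlinearity contributes a term of fixed sign to the evolution of the Hilbert transform along characteristics. The proof of Lemma \ref{lem:form} follows the classical derivation of Minkowski's mixed-area inequality from Wirtinger's inequality.

\subsection{Outline of the paper}

Section \ref{sec:background} collects basic facts and some identities for piecewise constant profiles. In Section \ref{sec:monotone} we prove the monotonicity formula and analyze the expanding set. Section \ref{sec:lyapunov}, which is independent of Section \ref{sec:monotone}, treats the Lyapunov function and the linear stability of rotating states. The main results are proved in Section \ref{sec:proofs}.

\section{Background Material}\label{sec:background}

\subsection{Notations and basic facts}

We fix $\ell\in(0,\pi)$ and put $m=2\pi/\ell$, which need not be an integer. Regulated functions are taken to be right-continuous. Step functions are dense in $\Reg(\T)$, and Skorokhod convergence implies bounded convergence in $L^1$.

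The Green's function of $\partial_\theta^2+4$ on $\T$ is
\begin{equation}\label{eq:Green}
\frac{\cos(2\theta-\ell)}{4\sin\ell},\qquad 0\le\theta\le\ell .
\end{equation}
Hence $\|G\|_{W^{2,\infty}}\le C\|g\|_{L^\infty}$ and $\|G\|_{C^1}\le C\|g\|_{L^1}$.

For $g_0\in L^\infty(\T)$, equation \eqref{eq:main} has a unique global bounded solution. This is proved in \cite{EJ1} for integer $m$, and is no different in general. Indeed, \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:G}
\partial_tG+2GG'=3\,\partial_\theta(\partial_\theta^2+4)^{-1}(G')^2 ,
\end{equation}
and an $H^1$ estimate for the difference of two solutions gives uniqueness and stability. Existence then follows from smooth approximation and the conservation of $\|g\|_{L^\infty}$. The flow and its derivative satisfy
\[
\partial_t\chi=2G(t,\chi),\qquad g(t,\chi(t,a))=g_0(a),\qquad J:=\partial_a\chi=\exp\int_0^t2G'(s,\chi(s,a))\,ds .
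\]
If $g_0^n\to g_0$ boundedly in $L^1$, then on compact time intervals $G^n\to G$ in $C^1$, $\chi^n\to\chi$ and $J^n\to J$ uniformly, and $g^n\to g$ in $L^1$. The mean is conserved, since $\int G'g\,d\theta=0$.

\begin{definition}
A profile $g_0\in\Reg(\T)$ is \emph{gapped} if $\inf|g_0-\bar g|>0$.
\end{definition}

For a gapped profile, $g_0-\bar g$ changes sign finitely many times. We call a constant \emph{structural} if it depends only on $\ell$, a lower bound for the gap, and upper bounds for $\|g_0\|_{L^\infty}$ and the number of sign changes. The gapped profiles form an open set, and structural constants can be chosen uniformly near each of them.

\subsection{A few explicit computations}\label{subsec:steps}

Let $\theta_1<\dots<\theta_N<\theta_{N+1}=\theta_1+\ell$, with $N\ge2$, and let $g=v_j$ on $(\theta_j,\theta_{j+1})$. Indices are taken modulo $N$. Here we allow adjacent values to coincide. Put
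\begin{gather*}
\lambda_j=\theta_{j+1}-\theta_j,\qquad d_j=v_j-v_{j-1},\qquad G_j=G(\theta_j),\qquad h_j=G'(\theta_j),\\
c_j=\cot\lambda_j,\qquad \Lambda_j=\lambda_{j-1}+\lambda_j,\qquad w_j=c_{j-1}+c_j=\frac{\sin\Lambda_j}{\sin\lambda_{j-1}\sin\lambda_j}.
\end{gather*}
Since $\Lambda_j\le\ell<\pi$, we have $w_j\ge2\cot(\ell/2)>0$. For fixed values $v_j$, the quantities $G_j$ and $h_j$ are functions of $\lambda=(\lambda_j)$, and the lengths solve
\begin{equation}\label{eq:ODE}
\dot\lambda_j=s_j(\lambda):=2(G_{j+1}-G_j).
\end{equation}
By \eqref{eq:Green}, the field $s$ extends analytically beyond the closed simplex. It satisfies $\sum s_j=\sum v_js_j=0$.

On the $j$-th interval, $G=v_j/4+\alpha\cos2y+\alpha'\sin2y$, where $y$ is the angle measured from the midpoint. Evaluating at $y=\pm\lambda_j/2$ gives
\begin{equation}\label{eq:ids}
h_j+h_{j+1}=c_js_j,\qquad v_j=2(G_j+G_{j+1})+(h_{j+1}-h_j)c_j .
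\end{equation}
Set $u_j=s_j/\sin^2\lambda_j=-\dot c_j$. Then \eqref{eq:ids} yields $v_j=4G_j+u_j-2h_jc_j$ and $v_{j-1}=4G_j-u_{j-1}+2h_jc_{j-1}$. Subtracting,
\begin{equation}\label{eq:jump}
d_j=u_{j-1}+u_j-2h_jw_j .
\end{equation}

Now suppose that $N=2K$ is even, and let $\sigma_j=(-1)^j$. The first identity in \eqref{eq:ids} gives
\begin{equation}\label{eq:constraints}
\sum_js_j=0,\qquad\sum_j\sigma_jc_js_j=0 .
\end{equation}
At an equilibrium of \eqref{eq:ODE}, the $G_j$ are all equal and the $h_j$ alternate. Hence there are numbers $\gamma,\eta$ with
\begin{equation}\label{eq:equil}
v_j=\gamma+\eta\sigma_jc_j,\qquad h_j=-\tfrac12\eta\sigma_j,\qquad d_j=\eta\sigma_jw_j=-2h_jw_j .
\end{equation}
If the $v_j$ are not all equal, then $\eta\ne0$. In that case the jumps are nonzero and alternate in sign, so the profile is a $K$-sector state. Moreover, $G'>0$ at its downward jumps and $G'<0$ at its upward jumps.

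\section{A monotone quantity along trajectories}\label{sec:monotone}

In this section we prove the monotonicity formula and use it to reduce the dynamics of gapped profiles to finite dimensions.

\subsection{The monotonicity formula}

For $0\le\beta<1$, define
\[
Q_\beta[g](\theta)=\int_0^\pi g\Big(\theta+\frac{2x}{m}\Big)\,k_\beta(x)\,dx,\qquad k_\beta(x)=\cos x\,(\sin x)^{\beta-1}.
\]
For $\beta=0$ the integral is a principal value, and $Q_0$ is a multiple of the Hilbert transform. For $\beta>0$ the kernel is integrable, so $Q_\beta[g]$ is bounded and continuous, with bound and modulus controlled by $\|g\|_{L^\infty}$. In all cases $Q_\beta[g]$ has mean zero.

\begin{theorem}\label{thm:monotone}
There are $\beta_0,c_0>0$, depending only on $\ell$, with the following property. Let $g$ be a bounded solution of \eqref{eq:main}, let $0<\beta\le\beta_0$, and put $q(t,a)=Q_\beta[g(t)](\chi(t,a))$. Then for every $a\in\T$ and all $t_1<t_2$,
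\begin{equation}\label{eq:monotone}
\Big[J^{-\beta}q\,(t,a)\Big]_{t=t_1}^{t=t_2}\ge c_0\int_{t_1}^{t_2}J(t,a)^{-\beta}\,\|G'(t)\|_{L^2}^2\,dt .
\end{equation}
For smooth solutions this holds also with $\beta=0$.
\end{theorem}

The theorem follows from a coercivity estimate at a fixed time. Put $\mu=16/m^2$, and note that $\mu<4$.

\begin{lemma}\label{lem:coercive}
Let $f$ be smooth and $\pi$-periodic with $f(0)=0$, and let $\alpha=f'(0)$. There are $\beta_0,c>0$, depending only on $\mu$, such that for $0\le\beta\le\beta_0$,
\[
W_\beta:=\int_0^\pi(f''+\mu f)\big[(fk_\beta)'-\beta\alpha k_\beta\big]\,dx\ge c\int_0^\pi(f')^2\,dx .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
For $\beta>0$, both sides of \eqref{eq:monotone} are continuous under bounded $L^1$ convergence of the data. We may therefore assume that $g$ is smooth.

Fix $a$, and regard $g$ as a function of $x$ through $\theta=\chi(t,a)+2x/m$. Let $f(x)=G(t,\theta)-G(t,\chi(t,a))$. In these variables,
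\[
\partial_tg=-mf\,\partial_xg,\qquad\partial_t\log J=m\alpha,\qquad g=\tfrac{m^2}{4}(f''+\mu f)+\text{const}.
\]
The function $fk_\beta$ has equal limits at $0$ and $\pi$. Integrating by parts,
\[
\frac{d}{dt}\big(J^{-\beta}q\big)=mJ^{-\beta}\int_0^\pi g\,\big[(fk_\beta)'-\beta\alpha k_\beta\big]\,dx=\frac{m^3}{4}J^{-\beta}W_\beta .
\]
In the last step we used that the bracket has integral zero. Lemma \ref{lem:coercive} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coercive}]
Write $\mathsf s=\sin x$, $\mathsf c=\cos x$ and $k=k_\beta$. Decompose $f=\alpha\,\mathsf{s}\mathsf{c}+\phi$, so that $\phi$ vanishes to second order at $0$ and $\pi$. We have
\[
(\mathsf{s}\mathsf{c}\,k)'-\beta k=-(\beta+2)\,\mathsf c\,\mathsf s^{\beta+1},\qquad \rho:=-k'=(1-\beta)\mathsf s^{\beta-2}+\beta\mathsf s^\beta,
\]
and
\[
(\mathsf c\,\mathsf s^{\beta+1})''=\beta(\beta+1)\,\mathsf c\,\mathsf s^{\beta-1}-(\beta+2)^2\,\mathsf c\,\mathsf s^{\beta+1}.
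\]
We expand $W_\beta$ and integrate by parts. No boundary terms appear, and we obtain
\begin{equation}\label{eq:W}
\begin{split}
W_\beta={}&\frac32\int\rho\,(\phi')^2-\frac12\int(\rho''+\mu\rho)\,\phi^2+(4-\mu)\,\alpha\int\phi\,k\cos2x\\
&-(\beta+2)\,\alpha\int\phi\,\big[(\mathsf c\,\mathsf s^{\beta+1})''+\mu\,\mathsf c\,\mathsf s^{\beta+1}\big]+(\beta+2)(4-\mu)\,\alpha^2\int\mathsf c^2\mathsf s^{\beta+2}.
\end{split}
\end{equation}
Substitute $\phi=\mathsf s^{1-\beta/2}\psi$, and regard \eqref{eq:W} as a quadratic form in $(\alpha,\psi)\in\R\times H^1_0(0,\pi)$.

Consider first $\beta=0$. Then $\rho''=6\mathsf s^{-4}-4\mathsf s^{-2}$, and
\[
\int\rho\,(\phi')^2=\int(\psi'+\psi\cot x)^2=\int(\psi')^2+2\int\frac{\psi^2}{\mathsf s^2}-\int\psi^2 .
\]
The singular terms in \eqref{eq:W} cancel, and the two terms that are linear in $\alpha$ add up to $(4-\mu)\alpha\int\mathsf c\,\psi$. Therefore
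\[
W_0=\frac32\int_0^\pi\big((\psi')^2-\psi^2\big)+\frac{4-\mu}{2}\int_0^\pi(\psi+\alpha\cos x)^2 .
\]
The first integral controls the $H^1$ norm of the part of $\psi$ orthogonal to $\sin x$. The second then controls $\alpha$ and the coefficient of $\sin x$. Hence $W_0\ge c\,(\alpha^2+\|\psi'\|_{L^2}^2)$.

For $\beta>0$, the first two integrands in \eqref{eq:W} are
\[
(1-\beta+\beta\mathsf s^2)\big(\psi'+(1-\tfrac\beta2)\psi\cot x\big)^2\qquad\text{and}\qquad P(\beta,\mathsf s^2)\,\frac{\psi^2}{\mathsf s^2},
\]
where $P$ is a polynomial. The next two have the form $\psi\,\mathsf s^{\beta/2}$ times a polynomial in $\beta,\mathsf s,\mathsf c$. We use Hardy's inequality $\|\psi/\mathsf s\|_{L^2}\le C\|\psi'\|_{L^2}$ and the bound $\|\mathsf s^{\beta/2}-1\|_{L^2}\le C\beta$. They give
\[
|W_\beta(\alpha,\psi)-W_0(\alpha,\psi)|\le C\beta\,(\alpha^2+\|\psi'\|_{L^2}^2).
\]
So $W_\beta$ is coercive for small $\beta$. Finally, $\|f'\|_{L^2}\le C(|\alpha|+\|\psi'\|_{L^2})$, again by Hardy's inequality.
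\end{proof}

The next statement is not needed for the main theorems. It shows that continuous data, which are not generic in $\Reg(\T)$, can behave quite differently. For $m\ge4$ the convergence is due to \cite{EMS}.

\begin{corollary}\label{cor:holder}
Let $0<\ell<\pi$ and let $g_0$ be H\"older continuous. Then
\[
\int_0^\infty\|G'(t)\|_{L^2}^2\,dt\le c_0^{-1}\,\|Q_0[g_0]\|_{L^\infty},
\]
and $g(t)\to\bar g$ in $L^1$.
\end{corollary}

\begin{proof}
For smooth data, apply \eqref{eq:monotone} with $\beta=0$ on $[0,T]$ to a particle at which $q(T,\cdot)\le0$. Such a particle exists because $Q_0[g(T)]$ has mean zero. The estimate for H\"older data follows by mollification.

By \eqref{eq:G}, $\partial_tG'$ is bounded. Hence $\|G'(t)\|_{L^2}\to0$, and $g(t)\to\bar g$ weakly. The functions $g(t)=g_0\circ\chi(t,\cdot)^{-1}$ form a precompact set in $L^1$ by Helly's theorem, so the convergence is strong.
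\end{proof}

\subsection{The expanding set}

From now on we fix $\beta=\beta_0$. Define the \emph{expanding set} of $g_0$ by
\[
E=\{a\in\T:\ q(t,a)\le0\text{ for all }t\ge0\}.
\]
By Theorem \ref{thm:monotone}, the compact sets $\{q(t,\cdot)\le0\}$ decrease in $t$. They are nonempty because $Q_\beta$ has mean zero. Thus $E$ is compact and nonempty, and these sets eventually lie in any given neighborhood of $E$.

\begin{proposition}\label{prop:E}
Let $g_0$ be gapped. Then $E$ is finite, and $J(t,\cdot)\to0$ uniformly on compact subsets of $\T\setminus E$. Moreover, there is a structural constant $r>0$ such that for each $p\in E$, $J\to\infty$ uniformly on the preimage under $\chi(t,\cdot)$ of the arc of radius $r$ around $\chi(t,p)$.
\end{proposition}

\begin{proof}
All constants below are structural. At each time there is an arc of length at least $c$ on which $g-\bar g$ has one sign. Testing $G''+4(G-\bar G)=g-\bar g$ against a bump function on this arc gives $\|G'(t)\|_{L^2}\ge c$.

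Put $Z=J^{-\beta}q$, and let $M$ be a bound for $|q|$. Then \eqref{eq:monotone} gives, for some $\kappa>0$ and $b=\kappa/M$,
\begin{equation}\label{eq:Z}
Z(t_2,a)-Z(t_1,a)\ge\kappa\int_{t_1}^{t_2}J^{-\beta}\,dt\ge b\int_{t_1}^{t_2}|Z|\,dt .
\end{equation}

Let $F$ be a compact set disjoint from $E$. At some time, $Z$ has a positive lower bound on $F$. By \eqref{eq:Z} it then grows exponentially, so $J^\beta\le M/Z\to0$ uniformly on $F$.

If instead $q(t,a)<0$, then $Z(\cdot,a)<0$ on $[0,t]$, and \eqref{eq:Z} gives $|Z(t,a)|\le Me^{-bt}$. Hence
\begin{equation}\label{eq:expand}
J(t,a)^\beta\ge M^{-1}|q(t,a)|\,e^{bt}\qquad\text{whenever }q(t,a)<0 .
\end{equation}

Now let $p\in E$. We use $Z(t+1,p)\le0$ and $|\partial_t\log J|\le C$ in \eqref{eq:Z}, and find
\[
-Z(t,p)\ge\kappa\int_t^{t+1}J^{-\beta}\,dt'\ge2\varepsilon\,J(t,p)^{-\beta}
\]
for some $\varepsilon>0$. That is, $q(t,p)\le-2\varepsilon$ for all $t\ge0$. By equicontinuity, there is $r>0$ such that $Q_\beta[g(t)]\le-\varepsilon$ on the arc of radius $r$ around $\chi(t,p)$. By \eqref{eq:expand}, $J\to\infty$ uniformly on the preimage of this arc.

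In particular, the length of that preimage tends to zero. So the arcs that belong to distinct points of $E$ are eventually disjoint, and $E$ has at most $\ell/(2r)$ points.
\end{proof}

\section{Piecewise constant profiles and their rotating states}\label{sec:lyapunov}

In this section we study \eqref{eq:ODE} on the open simplex, with $N=2K$ even and with fixed values $v_j$ that are not all equal. We keep the notation of Subsection \ref{subsec:steps}, and set
\[
\cS(\lambda)=\sum_jd_j\log w_j,\qquad T=\Big\{\xi\in\R^{2K}:\ \sum\xi_j=\sum v_j\xi_j=0\Big\}.
\]
The space $T$ has dimension $2K-2$. It is tangent to the set of profiles with a given mean.

\begin{theorem}\label{thm:finite}
The following hold.
\begin{itemize}
\item[(i)] We have $\nabla\cS\cdot s\ge0$, with equality only at equilibria.
\item[(ii)] At every equilibrium, the linearization $M$ of \eqref{eq:ODE} on $T$ is hyperbolic, with $K-1$ stable and $K-1$ unstable directions. In particular, the equilibria with a given mean are isolated.
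\item[(iii)] Suppose that an equilibrium profile is odd, and that its downward jumps form at least two orbits under the reflection $\theta\mapsto-\theta$. Then $M$ has an unstable direction within the class of odd profiles.
\end{itemize}
\end{theorem}

We need two lemmas. Put
\[
A=\sum_j\sin\lambda_j\cos\lambda_j,\qquad B=\sum_j\sigma_j\sin^2\lambda_j=-\sum_j\sigma_j\cos^2\lambda_j .
\]

\begin{lemma}\label{lem:AB}
We have $A^2+B^2>0$.
\end{lemma}

\begin{proof}
If all $\lambda_j\le\pi/2$, then $A>0$, since at most one $\lambda_j$ equals $\pi/2$. Suppose that $\lambda_1>\pi/2$, say. The other lengths add up to less than $\pi-\lambda_1<\pi/2$. Since $\sin^2$ is increasing and superadditive on $[0,\pi/2]$, we get $\sin^2\lambda_1>\sum_{j\ne1}\sin^2\lambda_j$. Hence $B\ne0$.
\end{proof}

For a vector $s\in\R^{2K}$, write $u_j=s_j/\sin^2\lambda_j$ and define
\[
\cB(s)=2\sum_jc_js_ju_j-\sum_j\frac{(u_{j-1}+u_j)^2}{w_j}.
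\]

\begin{lemma}\label{lem:form}
If $s\ne0$ satisfies \eqref{eq:constraints}, then $\cB(s)>0$.
\end{lemma}

\begin{proof}
Use the variables $y_j=s_j/\sin\lambda_j$. The identity
\[
\cot\lambda_j-\frac{\sin\lambda_{j-1}}{\sin\lambda_j\sin\Lambda_j}=\cot\Lambda_j,
\]
and the same identity with $\lambda_{j-1}$ and $\lambda_j$ exchanged, give
\begin{equation}\label{eq:polygon}
\cB=\sum_j\frac{(y_{j-1}^2+y_j^2)\cos\Lambda_j-2y_{j-1}y_j}{\sin\Lambda_j}.
\end{equation}
Divide a circle of length $\sum\Lambda_j=2\ell$ into arcs of lengths $\Lambda_j<\pi$. Let $Y$ be the function that solves $Y''+Y=0$ on the $j$-th arc, with endpoint values $y_{j-1}$ and $y_j$. Then \eqref{eq:polygon} equals $\int((Y')^2-Y^2)$.

Since $2\ell<2\pi$, this integral is positive for every nonzero $Y$ of mean zero, by Wirtinger's inequality. Consequently, there is no two-dimensional space on which $\cB\le0$.

Let $y^*_j=\cos\lambda_j$ and $y^\sharp_j=\sigma_j\sin\lambda_j$. Polarizing \eqref{eq:polygon} and using $\Lambda_j=\lambda_{j-1}+\lambda_j$, we find
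\[
\cB(y^*,y)=-2\sum_jy_j\sin\lambda_j,\qquad\cB(y^\sharp,y)=2\sum_j\sigma_jy_j\cos\lambda_j .
\]
Thus \eqref{eq:constraints} says that $y$ is $\cB$-orthogonal to both $y^*$ and $y^\sharp$. The Gram matrix of these two vectors is
\[
\begin{pmatrix}-2A&-2B\\-2B&2A\end{pmatrix}.
\]
Its determinant is negative by Lemma \ref{lem:AB}, so their span contains a vector $e$ with $\cB(e)<0$. If we had $\cB(y)\le0$, then $\cB$ would be nonpositive on the plane spanned by $e$ and $y$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(i) We have $\dot w_j=-(u_{j-1}+u_j)$. By \eqref{eq:jump} and \eqref{eq:ids},
\begin{equation}\label{eq:Sdot}
\nabla\cS\cdot s=-\sum_j\frac{(u_{j-1}+u_j)^2}{w_j}+2\sum_ju_j(h_j+h_{j+1})=\cB(s).
\end{equation}
The claim follows from \eqref{eq:constraints} and Lemma \ref{lem:form}.

\medskip

(ii) Fix an equilibrium. By \eqref{eq:equil}, $T$ is exactly the space defined by the two constraints \eqref{eq:constraints}. Let
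\[
\xi^*_j=\sin\lambda_j\cos\lambda_j,\qquad\xi^\sharp_j=\sigma_j\sin^2\lambda_j .
\]
The two constraints take the values $(A,-B)$ on $\xi^*$ and $(B,A)$ on $\xi^\sharp$. By Lemma \ref{lem:AB},
\begin{equation}\label{eq:split}
\R^{2K}=T\oplus\operatorname{span}\{\xi^*,\xi^\sharp\}.
\end{equation}

\emph{Invertibility.} Suppose that $\xi\in T$ and $M\xi=0$. Differentiate \eqref{eq:ODE} and \eqref{eq:ids} in the direction $\xi$. The variations of the $G_j$ are all equal, and those of the $h_j$ alternate. So the first relation in \eqref{eq:equil} persists to first order, with some variations $\delta\gamma$ and $\delta\eta$. This means that $\eta\,\xi=\delta\gamma\,\xi^\sharp+\delta\eta\,\xi^*$. By \eqref{eq:split}, $\xi=0$.

\emph{Hyperbolicity.} At the equilibrium, $d_j/w_j=\eta\sigma_j$. Moreover, $\sum\sigma_jw_j$ vanishes identically in $\lambda$. Hence $\nabla\cS=0$ there, and
\begin{equation}\label{eq:Hess}
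D^2\cS(\xi,\xi)=-\eta\sum_j\sigma_j\frac{(\mathcal W\xi)_j^2}{w_j},\qquad(\mathcal W\xi)_j=-\frac{\xi_{j-1}}{\sin^2\lambda_{j-1}}-\frac{\xi_j}{\sin^2\lambda_j}.
\end{equation}
Expanding \eqref{eq:Sdot} to second order gives
\[
D^2\cS(\xi,M\xi)=\cB(M\xi)>0\qquad\text{for }0\ne\xi\in T .
\]
Thus $D^2\cS$ is strictly increasing along nonzero solutions of $\dot\xi=M\xi$. There are then no periodic solutions, so $M$ is hyperbolic. It also follows that $D^2\cS$ is negative definite on the stable subspace and positive definite on the unstable subspace.

\emph{The index.} The map $\mathcal W$ has kernel $\R\xi^\sharp$ and range $H=\{z:\sum\sigma_jz_j=0\}$, and $\mathcal W\xi^*=-w$. By \eqref{eq:split}, it induces an isomorphism from $T$ onto $H/\R w$. The form $-\eta\sum\sigma_jz_j^2/w_j$ is well defined on this quotient.

Recall that $\eta\sigma_j$ has the sign of $d_j$. The form is therefore positive definite on the space of vectors that are supported on the downward jumps and have sum zero. It is negative definite on the corresponding space for the upward jumps. Both spaces lie in $H$ and have dimension $K-1$. So $D^2\cS$ has signature $(K-1,K-1)$ on $T$, which proves (ii).

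\medskip

(iii) The reflection permutes the downward jumps, and the isomorphism above commutes with it. If there are at least two orbits, we can choose a nonzero invariant vector $z$ that is supported on the downward jumps and has sum zero. The corresponding $\xi\in T$ is invariant, and $D^2\cS(\xi,\xi)>0$. Its orbit under $\dot\xi=M\xi$ remains invariant and cannot tend to zero.
\end{proof}

\section{Generic relaxation}\label{sec:proofs}

We now combine the two previous sections.

\subsection{Identification of the limit}

Let $g_0$ be gapped, with $E=\{p_1<\dots<p_K\}$. Choose a point $p_i'$ strictly between $p_i$ and $p_{i+1}$, for each $i$. Let $\theta_1(t)<\dots<\theta_{2K}(t)$ be the images of $p_1,p_1',\dots,p_K,p_K'$ under the flow, and let $\lambda(t)$ be the vector of lengths between them.

Let $g^\sharp(t)$ be the step function that equals $g_0(p_i-)$ on the interval to the left of $\chi(t,p_i)$, and $g_0(p_i+)$ on the interval to its right. These $2K$ values define a system \eqref{eq:ODE}.

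\begin{proposition}\label{prop:limit}
As $t\to\infty$, we have $\|g(t)-g^\sharp(t)\|_{L^1}\to0$, and $\lambda(t)$ converges to an equilibrium in the open simplex. The limit is a $K$-sector state whose downward jumps are located at the images of the $p_i$. There is a structural constant $c_*>0$ such that
\[
g_0(p_i-)-g_0(p_i+)\ge c_*\qquad\text{for every }i .
\]
\end{proposition}

\begin{proof}
By Proposition \ref{prop:E}, the image of the complement of any neighborhood of $E$ has measure tending to zero. Since $g_0$ has one-sided limits, this gives $\|g-g^\sharp\|_{L^1}\to0$. The same proposition shows that $\lambda_j(t)\ge r$ for large $t$.

The mean of $g^\sharp(t)$ tends to $\bar g$. Since $g_0$ is gapped, $g^\sharp$ takes values on both sides of $\bar g$. Its stream function differs from $G$ by $o(1)$ in $C^1$, so
\[
\dot\lambda=s(\lambda)+o(1),\qquad\frac{d}{dt}\cS(\lambda)=\cB(s(\lambda))+o(1).
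\]
By Theorem \ref{thm:finite}, the compact set $\{\lambda_j\ge r\}$ contains only finitely many equilibria of mean $\bar g$.

We claim that $\cS(\lambda(t))$ converges. If not, choose a level strictly between its lower and upper limits that is not the value of $\cS$ at any of these equilibria. By compactness, $\cS(\lambda(t))$ has positive derivative at all sufficiently late times at which it equals this level. So it eventually stays on one side of the level, which is a contradiction.

It follows that $\int_t^{t+1}\cB(s(\lambda))\,dt'\to0$. By uniform continuity, every limit point of $\lambda(t)$ is an equilibrium of mean $\bar g$. The set of limit points is connected, so it is a single point.

At this equilibrium \eqref{eq:equil} holds. Since $J(t,p_i)\to\infty$, the nonzero limit of $G'(t,\chi(t,p_i))$ must be positive. So $p_i$ is a downward jump.

Finally, two of the values $v_j$ differ by at least twice the gap, and $|c_j|\le C$ because $r\le\lambda_j\le\ell$. The first relation in \eqref{eq:equil} then bounds $|\eta|$ from below. Since $|d_j|=|\eta|w_j\ge2|\eta|\cot(\ell/2)$, this gives $c_*$.
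\end{proof}

\begin{lemma}\label{lem:usc}
Let $g_0$ be gapped. Suppose that $g_0^n\circ\varphi_n\to g_0$ and $\varphi_n\to\mathrm{id}$ uniformly, with $\varphi_n$ orientation-preserving homeomorphisms. Then for large $n$ the expanding set $E_n$ of $g_0^n$ is contained in $\varphi_n(E)$.
\end{lemma}

\begin{proof}
For large $n$, the profiles $g_0^n$ are gapped and share a constant $c_*$. Choose $\delta>0$ so that the only jumps of $g_0$ of size at least $c_*/2$ within distance $2\delta$ of $E$ are the points of $E$ themselves.

There is a time $t_0$ such that $q(t_0,\cdot)>0$ outside the open $\delta$-neighborhood of $E$. By continuous dependence, the same is true for $g_0^n$ when $n$ is large. So $E_n$ lies in this neighborhood.

Each $p\in E_n$ is a jump of $g_0^n$ of size at least $c_*$. For large $n$, the point $\varphi_n^{-1}(p)$ is therefore a jump of $g_0$ of size at least $c_*/2$, within distance $2\delta$ of $E$. Hence it belongs to $E$.
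\end{proof}

Let $\cO$ be the set of gapped profiles whose expanding set is a single point. Since expanding sets are nonempty, Lemma \ref{lem:usc} shows that $\cO$ is open.

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The datum is gapped. By Proposition \ref{prop:limit}, each $p_i$ is a jump point of $g_0$, and $g_0(p_i+)\ne g_0(p_{i+1}-)$. So the intervals adjacent to $E$ are $2K$ distinct intervals, and their lengths converge to a $K$-sector equilibrium. The other intervals have closures disjoint from $E$, and they collapse onto the upward jumps of the limit. Thus $L(t)\to L^*$, where $L^*$ is an equilibrium of the $N$-dimensional system \eqref{eq:ODE} in the closed simplex.

Consider the analytic extension of this system on the invariant affine space
\[
\cA=\Big\{\sum L_j=\ell,\ \sum v_jL_j=\ell\bar g\Big\}.
\]
We linearize at $L^*$. The directions in which the collapsed lengths remain zero form an invariant subspace. On it, the linearization is the operator $M$ of Theorem \ref{thm:finite}.

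For a collapsed interval, $\dot L_j$ equals $L_j$ times an analytic function. The value of this function at $L^*$ is $2G'$ at the corresponding upward jump, which is negative. So the linearization is diagonal and negative on the quotient. Hence $L^*$ is hyperbolic in $\cA$, with exactly $K-1$ unstable directions.

By the stable manifold theorem, $L(t)\to L^*$ exponentially fast. The speed of each jump is a smooth function of $L$, so it converges exponentially to a common value $\Omega$. This proves (i).

The set of points whose orbits converge to $L^*$ is contained in the union of the backward images of its local stable manifold at integer times. Each of these has codimension $K-1$ in $\cA$. Hyperbolic equilibria are isolated, so there are countably many of them in $\cA$. This proves (ii).

The lengths for which $\bar g\in\{v_1,\dots,v_N\}$ lie in finitely many hyperplane sections of the simplex. Among the others, those with $K=1$ are exactly those with $g_0\in\cO$, and they form an open set. By (ii) and Fubini's theorem in the variable $\bar g$, this set has full measure. This proves (iii).
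\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We have seen that $\cO$ is open. Nonconstant step functions are dense in $\Reg(\T)$. By Theorem \ref{thm:B}(iii), each of them can be brought into $\cO$ by an arbitrarily small displacement of its jumps. So $\cO$ is dense.

For $g_0\in\cO$, the convergence is the case $K=1$ of Proposition \ref{prop:limit}. The value of $\lambda$ is determined by the conservation of the mean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Extend $g_0$ to an odd function of period $\ell=2\vartheta<\pi$. The solution stays odd, the walls $\theta=0$ and $\theta=\vartheta$ are fixed by the flow, and $\bar g=0$. Since $Q_\beta[g]$ is even, $E$ is invariant under the reflection.

Let $\cO'$ be the set of odd gapped profiles for which $E$ is a single orbit of the reflection. Thus $E$ is $\{0\}$, $\{\vartheta\}$, or $\{\pm p\}$ with $0<p<\vartheta$. By Lemma \ref{lem:usc}, applied with odd $\varphi_n$, the set $\cO'$ is open among odd profiles.

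To prove density, take an odd step function with nonzero values, and vary its lengths symmetrically. The symmetric lengths form an invariant affine subspace of $\cA$. If the profile is not in $\cO'$, then by Theorem \ref{thm:finite}(iii) its limit $L^*$ has an unstable direction in this subspace. As in the proof of Theorem \ref{thm:B}, such lengths form a null set. Hence $\cO'$ is dense.

For $g_0\in\cO'$, apply Proposition \ref{prop:limit}, choosing the points $p_i'$ at the walls that are not in $E$. If $E$ is a wall, the limit is constant in the sector, and the wall is a downward jump of the odd extension. This is the first case of the theorem. If $E=\{\pm p\}$, the limit has one interior jump, and both walls are upward jumps. This forces $g_0(p-)>0>g_0(p+)$, which is the second case.
\end{proof}

\subsection{Corners of vortex patches}

We use the following result of Elgindi and Jeong.

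\begin{theorem*}[{\cite[Theorem A and Section 4]{SVP1}}]
Let $m\ge3$ be an integer and let $0<\nu<1$. Let $\Omega_0\subset\R^2$ be a bounded $m$-fold symmetric open set whose boundary is $C^{1,\nu}$ away from the origin. Suppose that a $C^{1,\nu}$ diffeomorphism $\Psi$, with $\Psi(0)=0$ and $\nabla\Psi(0)=I$, maps $\Omega_0$ near the origin onto a union of finitely many sectors separated by positive angles.

Then the patch solution $\Omega(t)$ of \eqref{eq:Euler} has the same properties for all $t>0$. Its corner angles, and the angles between its corners, are those of the solution of \eqref{eq:main} whose datum is the characteristic function of the initial sectors.\footnote{We use the result in this form. The explicit trigonometric system displayed in \cite{SVP1} is computed from a kernel that is proportional to \eqref{eq:Green} when $m=4$, and we do not use that system.}
\end{theorem*}

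\begin{corollary}\label{cor:patch}
Let $\Omega_0$ be as above, with $n\ge1$ corners in each period, of total angle $\zeta$. There is $K\in\{1,\dots,n\}$ such that, in each period and as $t\to\infty$:
\begin{itemize}
\item exactly $K$ corner angles converge to $\zeta/K$;
\item exactly $K$ of the angles between corners converge to $(2\pi/m-\zeta)/K$;
\item all the other angles converge to zero.
\end{itemize}
The convergence is exponential. For an open set of initial angles of full measure, $K=1$.
\end{corollary}

\begin{proof}
The profile takes only the values $0$ and $1$, and its mean lies strictly between them. So Theorem \ref{thm:B} applies. In the limit the two values alternate. By the first relation in \eqref{eq:equil}, intervals that carry the same value have the same length.
\end{proof}

\end{document}
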